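# A short proof that quasiconformal maps with Sobolev coefficient preserve sets of zero analytic capacity

Claude

*Autonomous unpublished manuscript*

## 1. Known results and what is new

Throughout, $\phi:\Omega\to\Omega'$ is a homeomorphism of planar domains, of class $W^{1,2}_{loc}$, with
$$\bar\partial\phi=\mu\,\partial\phi\ \text{ a.e.},\qquad \|\mu\|_\infty\le k=\frac{K-1}{K+1}.$$
We write $\gamma$ for analytic capacity and $\dim$ for Hausdorff dimension. Length means $\mathcal H^1$.

Clop, Faraco, Mateu, Orobitg and Zhong [CFMOZ] proved that if $\mu\in W^{1,2}$ has compact support, then $\phi$ and $\phi^{-1}$ preserve the compact sets of $\sigma$-finite length and zero analytic capacity. They proved the same for $\mu\in W^{1,p}$ with $\frac{2K^2}{K^2+1}<p\le2$. Clop and Tolsa [CT] removed the length hypothesis when $p=2$. These are the best results I know. We give a short proof of a theorem containing all of them.

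**Theorem.** *Let $\mu\in W^{1,p}_{loc}(\Omega)$ with $\frac{2K}{K+1}<p\le 2$.*

*(a) A set $A\subset\Omega$ has zero length, has $\sigma$-finite length, is rectifiable, or is purely unrectifiable if and only if $\phi(A)$ has the same property.*

*(b) For every compact $E\subset\Omega$, we have $\gamma(E)=0$ if and only if $\gamma(\phi(E))=0$.*

**The simplification.** The proof in [CFMOZ] passes through:

- second-order regularity of $\phi$, using the Iwaniec and Astala–Iwaniec–Saksman invertibility theorems;
- Sobolev regularity of the coefficient of $\phi^{-1}$;
- a Weyl lemma for the Beltrami operator;
- BMO and VMO removability, using theorems of Kaufman and Verdera;
- differentiability outside sets of zero Sobolev capacity;
- David's theorem and Tolsa's semiadditivity theorem.

As I recall it, [CT] builds on this work and on the methods behind the bilipschitz invariance of $\gamma$ [T2]. I did not have the text of [CT] at hand for a closer comparison.

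We use none of the first five items, and nothing from [T2]. Instead, at a point where $\mu$ is nearly constant in mean, one Neumann series gives a solution of the form $ze^{g}$. This shows that $\phi$ has an invertible derivative there, with a power-type remainder. By Poincaré's inequality, the other points form a negligible set. Both implications then follow together.

Our only input about $\gamma$ is Tolsa's curvature criterion. It does not involve quasiconformal maps, and it comes from the same theorem of [T1] as the semiadditivity used in [CFMOZ].

**The statement.** To my knowledge, (b) is new for general compact sets when $p<2$. For $p\le\frac{2K^2}{K^2+1}$ it appears to be new even for sets of $\sigma$-finite length. Section 4, which is not needed for the proof, shows that the theorem fails for $p<\frac{2K}{K+1}$. The endpoint is not treated.

**Credit for ideas.** The conclusion of Lemma 1 is a known refinement of the Teichmüller–Wittich–Belinskiĭ theorem; see [Sc] and [Sh, Theorem 3]. We prove it by the exponential substitution familiar from the work of Bers, Vekua and Bojarski [B]. The decomposition in Step 3 is standard (compare [F, 3.2.2]). Lemma 3 adapts the easy invariance under $C^{1+\varepsilon}$ diffeomorphisms noted in the introduction of [T1].

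## 2. Results used

Besides Poincaré's inequality, we use four textbook facts.

**(F1)** [Ah, Ch. V] Let $2<q<\infty$, and let $u\in L^q(\mathbb C)$ have compact support. Then $\mathcal Cu=\frac1{\pi z}*u$ lies in $W^{1,q}_{loc}$ and is Hölder continuous with exponent $1-2/q$. It satisfies $\bar\partial\mathcal Cu=u$ and $\partial\mathcal Cu=Su$, where $S$ is the Beurling transform. Moreover $\|S\|_{L^q\to L^q}\to1$ as $q\to2$.

**(F2)** (Stoilow factorization [AIM, §5.5].) Every continuous $W^{1,2}_{loc}$ solution of $\bar\partial F=\mu\,\partial F$ on a disc $D\subset\Omega$ has the form $h\circ\phi$, with $h$ holomorphic on $\phi(D)$.

**(F3)** [AIM, §3.10] The map $\phi$ is locally Hölder continuous with exponent $1/K$. Hence $\dim\phi(A)\le K\dim A$.

**(F4)** [EG, §2.4.3] If $f\in L^1_{loc}$ and $0<s<2$, then $\int_{B(a,r)}|f|=o(r^s)$ as $r\to0$, for $\mathcal H^s$-almost every $a$.

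Let $c(x,y,z)$ be the reciprocal of the radius of the circle through $x,y,z$. It is $0$ if the points are collinear or not distinct. A positive measure $\sigma$ has *linear growth* if $\sigma(B(x,r))\le Cr$ for all discs. It has *finite curvature* if $\iiint c^2\,d\sigma^3<\infty$.

**Tolsa's criterion** [T1, Theorem 1.2]. *A compact set $E$ has $\gamma(E)>0$ if and only if it supports a nonzero positive Radon measure with linear growth and finite curvature.*

These facts suffice for $p>2-1/K$. This covers the whole range of [CFMOZ], since $\frac{2}{K^2+1}\le\frac1K$. Only for the remaining values of $p$ do we replace (F3) by the following.

**Astala's theorem** [As]. *If $A\subset\Omega$ is compact and $\dim A\le t\le 2$, then $\dim\phi(A)\le\frac{2Kt}{2+(K-1)t}$.*

## 3. Proof of the theorem

Call $a\in\Omega$ *regular* if there are an invertible real-linear map $L$ and an $\alpha>0$ such that
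$$\phi(a+z)=\phi(a)+Lz+O(|z|^{1+\alpha})\qquad(z\to0).$$
Let $Z$ be the set of points of $\Omega$ that are not regular.

### Step 1. A criterion for regularity

**Lemma 1.** *Suppose that for some $m\in\mathbb C$ and $\varepsilon>0$,*
$$\int_{B(a,r)}|\mu-m|=O(r^{2+\varepsilon})\qquad(r\to0).\tag{1}$$
*Then $a$ is regular.*

*Proof.* Translate so that $a=\phi(a)=0$. By (1), $|m|\le k$, so $\Lambda z=z+m\bar z$ is invertible. By the chain rule, the coefficient $\tilde\mu$ of $\phi\circ\Lambda^{-1}$ satisfies
$$\tilde\mu\circ\Lambda=\frac{\mu-m}{1-\bar m\mu}.$$
Thus $\|\tilde\mu\|_\infty<1$, and $\tilde\mu$ satisfies (1) with $0$ in place of $m$. So we may assume $m=0$.

Restrict $\phi$ to a small disc $D$ centred at $0$, and set $\mu=0$ outside $D$. Choose $q\in(2,2+\varepsilon)$ with $\|\mu\|_\infty\|S\|_{L^q\to L^q}<1$. Since $|\mu|^q\le|\mu|$, (1) gives
$$\int_{r/2<|z|<r}|\mu/z|^q=O(r^{2+\varepsilon-q}).$$
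Summing over dyadic $r$ shows that $\mu/z\in L^q$. The Neumann series therefore gives $u\in L^q$ with
$$u=\mu Su+\mu/z,$$
and $u$ vanishes outside $D$. Put
$$g=\mathcal Cu-\mathcal Cu(0),\qquad F=ze^{g},\qquad \alpha=1-2/q.$$
By (F1), $F\in W^{1,q}_{loc}$ and $F(z)=z+O(|z|^{1+\alpha})$. Also
$$\bar\partial F=e^g\,zu=\mu\,e^g(zSu+1)=\mu\,\partial F.$$

By (F2), $F=h\circ\phi$ on $D$, where $h$ is holomorphic with a zero of some finite order $N\ge1$ at $0$. Along a small circle centred at $0$, the winding number of $F=ze^g$ about $0$ is $1$. It also equals $N$ times the winding number of $\phi$. Hence $N=1$, and near $0$,
$$\phi(z)=h^{-1}(F(z))=\frac{z}{h'(0)}+O(|z|^{1+\alpha}).\qquad\square$$

### Step 2. The other points are negligible

**Lemma 2.** $\dim Z\le2-p$.

*Proof.* Fix $s\in(2-p,2)$ and put $\varepsilon=(s+p-2)/p>0$. By (F4), $\mathcal H^s$-almost every $a\in\Omega$ satisfies $\int_{B(a,r)}|\nabla\mu|^p=O(r^s)$. Fix such an $a$, and let $m_r$ be the mean of $\mu$ on $B(a,r)$. By the Poincaré and Hölder inequalities,
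$$\frac1{r^2}\int_{B(a,r)}|\mu-m_r|\le Cr\Big(\frac1{r^2}\int_{B(a,r)}|\nabla\mu|^p\Big)^{1/p}=O(r^\varepsilon).$$
In particular $|m_r-m_{r/2}|=O(r^\varepsilon)$. So along dyadic radii $m_r$ tends to a limit $m$, with $|m_r-m|=O(r^\varepsilon)$. This gives (1) for dyadic $r$, and hence for all small $r$. By Lemma 1, $\mathcal H^s(Z)=0$. $\square$

### Step 3. Bilipschitz pieces

For $n\ge1$, let $G_n$ be the set of points $a$ with $|a|\le n$ and $B(a,2/n)\subset\Omega$ for which some real-linear map $L$ satisfies
$$\frac{|z|}n\le|Lz|\le n|z|,\qquad|\phi(a+z)-\phi(a)-Lz|\le n|z|^{1+1/n}\qquad\text{for }|z|\le\frac1n.\tag{2}$$
Then $\Omega\setminus Z=\bigcup_nG_n$. Each $G_n$ is compact, because $\phi$ is continuous and the maps $L$ range over a compact set. In particular $Z$ and $\phi(Z)$ are Borel.

Write each $G_n$ as a finite union of compact sets of diameter at most $(2n^2)^{-n}$, and call these sets *pieces*. For $x,y$ in one piece of $G_n$, the error term in (2) is at most $|x-y|/(2n)$. Hence
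$$\frac{|x-y|}{2n}\le|\phi(x)-\phi(y)|\le2n|x-y|.\tag{3}$$

So $\Omega$ is the union of $Z$ and countably many pieces, on each of which $\phi$ is bilipschitz. Moreover,
$$\mathcal H^1(Z)=\mathcal H^1(\phi(Z))=0.\tag{4}$$
Indeed, $\dim Z\le2-p<1$. If $p>2-1/K$, then (F3) gives $\dim\phi(Z)\le K(2-p)<1$. Otherwise apply Astala's theorem with $t=2-p<\frac2{K+1}$. It bounds the dimensions of all compact subsets of $\phi(Z)$ by one number less than $1$. The dimension of a Borel set is the supremum of the dimensions of its compact subsets, so (4) follows.

**Proof of (a).** Each of the four properties is bilipschitz invariant, passes to subsets and countable unions, and holds for sets of zero length. So (a) follows from (3) and (4). $\square$

At this point the theorem of [CFMOZ] already follows from the fact with which their own proof ends: a compact set of $\sigma$-finite length has zero analytic capacity exactly when it is purely unrectifiable ([D], [T1, §1]). The next step uses Tolsa's criterion instead and treats all compact sets.

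### Step 4. Curvature

**Lemma 3.** *A finite positive measure $\sigma$ on a piece $P$ has linear growth and finite curvature if and only if its image $\phi_*\sigma$ does.*

*Proof.* By (3), one measure has linear growth if and only if the other does. Assume that both do. Let $P$ be a piece of $G_n$ and put $\alpha=1/n$. Constants may depend on $n$ and $\sigma$.

Take distinct $x,y,z\in P$, labelled so that $d=|y-z|$ is the diameter of the triple. Put $u=y-x$ and $v=z-x$, and write $u\wedge v=\operatorname{Im}(\bar uv)$. Then
$$c:=c(x,y,z)=\frac{2|u\wedge v|}{|u|\,|v|\,d}.$$
Put $u'=\phi(y)-\phi(x)$ and $v'=\phi(z)-\phi(x)$. By (3), $c':=c(\phi(x),\phi(y),\phi(z))$ is comparable to $|u'\wedge v'|/(|u||v|d)$.

By (2) at the point $x$, we have $u'=Lu+O(|u|d^\alpha)$ and $v'=Lv+O(|v|d^\alpha)$. Since $d\le1$,
$$u'\wedge v'=(\det L)\,u\wedge v+O(|u||v|d^\alpha),\qquad n^{-2}\le|\det L|\le n^2.$$
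Therefore
$$c'\le C(c+d^{\alpha-1})\qquad\text{and}\qquad c\le C(c'+d^{\alpha-1}).$$

By linear growth, the triples of diameter at most $r$ have $\sigma^3$-measure at most $Cr^2$. So
$$\iiint_{d>0}d^{2\alpha-2}\,d\sigma^3\le C\sum_{j\ge0}2^{j(2-2\alpha)}\,2^{-2j}<\infty.$$
Thus $c\in L^2(\sigma^3)$ if and only if $c'\in L^2(\sigma^3)$. $\square$

**Proof of (b).** Suppose $\gamma(E)>0$, and let $\sigma$ be a measure on $E$ given by Tolsa's criterion. A measure with linear growth vanishes on sets of zero length, so $\sigma(Z)=0$ by (4). Hence $\sigma(P)>0$ for some piece $P$. By Lemma 3, $\phi_*(\sigma|_P)$ is a nonzero measure on $\phi(E)$ with linear growth and finite curvature. So $\gamma(\phi(E))>0$.

Conversely, suppose $\gamma(\phi(E))>0$, and let $\tau$ be such a measure on $\phi(E)$. By (4), $\tau(\phi(Z))=0$, so $\tau(\phi(P))>0$ for some piece $P$. Lemma 3, applied to $\sigma=(\phi^{-1})_*(\tau|_{\phi(P)})$, gives $\gamma(E)>0$. $\square$

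**Remark.** For $p=2$ the proof gives $\dim Z=\dim\phi(Z)=0$. So $\phi$ and $\phi^{-1}$ preserve sets of zero or $\sigma$-finite $\mathcal H^t$-measure for every $t>0$.

## 4. The threshold cannot be lowered

The following example is a smoothed version of the Cantor set construction in [As].

**Proposition.** *Let $1\le p<\frac{2K}{K+1}$. There are a $K$-quasiconformal map $\phi$ of $\mathbb C$, with compactly supported coefficient $\mu\in W^{1,p}$, and a compact set $E$ such that $\dim E<1<\dim\phi(E)$.*

Compact sets of zero length have zero analytic capacity, and those of dimension greater than $1$ have positive analytic capacity. So both parts of the theorem fail for this map.

*Proof.* Fix $d$ with $\frac2{K+1}<d<2-p$. For a large perfect square $N$, put
$$\rho=\frac1{3\sqrt N},\qquad r=N^{-1/d},\qquad r'=\frac2N,$$
so that $r<r'<\rho$. A square grid gives $N$ disjoint closed discs $\overline B(a_j,\rho)$ in the unit disc $\mathbb D$. As $N\to\infty$,
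$$\theta:=\frac{\log(\rho/r')}{\log(\rho/r)}\longrightarrow\frac d{2-d}\in\Big(\frac1K,1\Big).$$
Fix $N$ large enough that $\theta\in(1/K,1)$.

There is a smooth increasing function $R$ with
$$R(t)=\frac{r'}{r}\,t\ \ (t\le r),\qquad R(t)=t\ \ (t\ge\rho),\qquad \frac1K\le\frac{tR'(t)}{R(t)}\le1.$$
To obtain it, prescribe $tR'/R$ as a smooth function of $\log t$ with values in $[1/K,1]$, equal to $1$ off $(\log r,\log\rho)$ and with mean $\theta$ on that interval.

Define $f(a_j+te^{i\vartheta})=a_j+R(t)e^{i\vartheta}$ for $t\le\rho$, and $f(z)=z$ elsewhere. This is a $K$-quasiconformal diffeomorphism. With $T_jz=a_j+rz$ and $T_j'z=a_j+r'z$, we have $f\circ T_j=T_j'$ on $\overline{\mathbb D}$. The coefficient $\mu_f$ is smooth, and it vanishes outside $\mathbb D$ and on each $T_j(\mathbb D)$.

Put $\phi_1=f$. Let $\phi_{n+1}=T_j'\circ\phi_n\circ T_j^{-1}$ on each $T_j(\mathbb D)$, and $\phi_{n+1}=f$ elsewhere. By induction, these maps are $K$-quasiconformal diffeomorphisms, equal to the identity outside a compact subset of $\mathbb D$, and $\|\phi_{n+1}-\phi_n\|_\infty\le2(r')^n$. Their coefficients converge pointwise to
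$$\mu=\sum_{l\ge0}\ \sum_{j_1,\dots,j_l}\mu_f\circ(T_{j_1}\circ\dots\circ T_{j_l})^{-1}.$$
By the standard convergence theorems [AIM, §5.3], the uniform limit $\phi$ is $K$-quasiconformal with coefficient $\mu$.

The terms of this series live on disjoint sets. Those of level $l$ contribute $(Nr^{2-p})^l\|\nabla\mu_f\|_p^p$ to the integral of the $p$-th power of the gradient. Since $Nr^{2-p}=N^{1-(2-p)/d}<1$, the series converges in $W^{1,p}$.

Finally, $\phi\circ T_j=T_j'\circ\phi$ on $\overline{\mathbb D}$. So $\phi$ maps the self-similar set $E$ generated by the $T_j$ onto the one generated by the $T_j'$. Both systems are strongly separated, so
$$\dim E=d<1,\qquad\dim\phi(E)=\frac{\log N}{\log(N/2)}>1.\qquad\square$$

## References

[Ah] L. V. Ahlfors, *Lectures on Quasiconformal Mappings*, 2nd ed., AMS, 2006.

[As] K. Astala, Area distortion of quasiconformal mappings, *Acta Math.* 173 (1994), 37–60.

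[AIM] K. Astala, T. Iwaniec, G. Martin, *Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane*, Princeton University Press, 2009.

[B] B. Bojarski, Generalized solutions of a system of differential equations of first order and of elliptic type with discontinuous coefficients, *Mat. Sb.* 43 (1957), 451–503.

[CFMOZ] A. Clop, D. Faraco, J. Mateu, J. Orobitg, X. Zhong, Beltrami equations with coefficient in the Sobolev space $W^{1,p}$, *Publ. Mat.* 53 (2009), 197–230; arXiv:math/0703680.

[CT] A. Clop, X. Tolsa, Analytic capacity and quasiconformal mappings with $W^{1,2}$ Beltrami coefficient, *Math. Res. Lett.* 15 (2008), 779–793.

[D] G. David, Unrectifiable 1-sets have vanishing analytic capacity, *Rev. Mat. Iberoamericana* 14 (1998), 369–479.

[EG] L. C. Evans, R. F. Gariepy, *Measure Theory and Fine Properties of Functions*, CRC Press, 1992.

[F] H. Federer, *Geometric Measure Theory*, Springer, 1969.

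[Sc] A. Schatz, On the local behavior of homeomorphic solutions of Beltrami's equations, *Duke Math. J.* 35 (1968), 289–306.

[Sh] M. Shishikura, Conformality of quasiconformal mappings at a point, revisited, *Ann. Acad. Sci. Fenn. Math.* 43 (2018), 981–990.

[T1] X. Tolsa, Painlevé's problem and the semiadditivity of analytic capacity, *Acta Math.* 190 (2003), 105–149; arXiv:math/0204027.

[T2] X. Tolsa, Bilipschitz maps, analytic capacity, and the Cauchy integral, *Ann. of Math.* 162 (2005), 1243–1304.
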